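\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\diff}{\text{d}}
\renewcommand{\Im}{\text{Im}\,}
\newcommand{\mpi}{M_\pi}
\newcommand{\mpii}{M_{\pi^0}}
\newcommand{\mN}{m_N}
\newcommand{\Fpi}{F_\pi}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\fm}{\,\text{fm}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\allowdisplaybreaks

\begin{document}

\title{On photon loops in the $\pi\pi$ continuum of the nucleon form factors and the nucleon radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the photon-loop corrections to the low-energy spectral functions of the proton and neutron electromagnetic form factors, at $\Order(\alpha)$ and leading order in the chiral expansion. They consist of two-loop corrections to the $\pi\pi$ continuum, including real radiation, an isoscalar $\pi\pi$ continuum induced by the Coulomb field of the proton, and a $\pi^0\gamma$ cut fixed by the chiral anomaly. As an application, we derive closed expressions for the shifts in the magnetic radii and the fourth electric moments, which amount to $0.5\%$ and $0.7\%$ of the leading isovector terms. The Coulomb term was previously argued to be absent from the magnetic form factor. It raises the next-to-leading-order chiral prediction for the charge-symmetry-breaking magnetic radius by about a factor of five.
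\end{abstract}

\section{Introduction}

The charge radius of the proton is known from muonic hydrogen to better than a per mille~\cite{Antognini}. Dispersive analyses of electron scattering agree with this value and by now quote errors of about half a percent~\cite{LHMrev,LHM}. Their main theoretical input is the $\pi\pi$ continuum in the isovector spectral functions~\cite{FF}. Its standard determination is due to Hoferichter, Kubis, Ruiz de Elvira, Hammer, and Mei{\ss}ner~\cite{HKRHM}, and the Roy--Steiner amplitudes on which it rests remain in use in the latest analyses~\cite{KLM}. A chiral variant was developed in~\cite{AW}.

Ref.~\cite{HKRHM} examined three sources of isospin violation: the nucleon mass difference, the pion mass difference, and $\rho$--$\omega$ mixing. Photon loops were removed from the input amplitudes and not restored. They are, however, part of the measured form factors, and their natural size is comparable to the precision quoted for the radii. The chiral representations at one and two loops~\cite{BKM,Kaiser03} do not contain them either. For the charge-symmetry-breaking magnetic form factor, Kubis and Lewis~\cite{KL} argued that graphs with one pion loop and one photon loop cancel at the first order at which they could appear. The closest existing calculations concern the nuclear force, where photon loops with static nucleons were evaluated for one-pion exchange by van Kolck et al.~\cite{vK} and for two-pion exchange by Kaiser~\cite{Kaiser06}.

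In this paper we supply the photon loops for all four form factors at leading chiral order. To our knowledge they have not been calculated before. The result is a correction to be added to the spectral functions of~\cite{HKRHM}. It does not reduce their hadronic uncertainty.

The two-loop integrands are derived in Sect.~\ref{sec:formalism} and their cuts in Sect.~\ref{sec:rad}. We collect the spectral functions in Sect.~\ref{sec:spectral}, apply them to the sum rules in Sect.~\ref{sec:sum}, and conclude in Sect.~\ref{sec:concl}.

\section{Formalism}
\label{sec:formalism}

\subsection{Nucleon form factors}

We consider the one-photon-irreducible Sachs form factors and their combinations $G^{s,v}=(G^p\pm G^n)/2$. The charged-pion mass $\mpi$ is set to one except in final results, and
\beq
w=\sqrt t=2\cosh\xi,\qquad p=\sinh\xi,\qquad \beta=\frac{2p}{w},\qquad X=t-2.
\eeq
Without photon loops, unitarity expresses $\Im G^v_{E,M}$ through the pion form factor and the $\pi\pi\to\bar NN$ $P$-waves~\cite{FF,HKRHM}. At leading order in heavy-baryon chiral perturbation theory this gives~\cite{BKM}
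\beq
\label{LO}
\Im G_E^v=\frac{1}{2\Fpi^2}\frac{p}{8\pi w}\bigg[\frac{2p^2}{3}+g^2\Big(X-\frac{2p^2}{3}\Big)\bigg],\qquad
\Im G_M^v=\frac{g^2\mN}{2\Fpi^2}\frac{p^2}{8w},
\eeq
where $g=g_c\Fpi/\mN$ and $g_c$ is the charged-pion coupling.

We seek the photon loops of relative order $\alpha/\pi$, without further powers of $p/\mN$ or $p^2/(4\pi\Fpi)^2$. The effects of the mass differences are additive at this order and are not repeated here. The nucleon is static and couples to photons through its charge and the Kroll--Ruderman vertex.

Graphs with the external photon on the nucleon line have no cut at low $t$. A closed pion loop attached to the nucleon by one photon is reducible, and one attached by two photons vanishes by Furry's theorem. This leaves the Weinberg--Tomozawa term, the $g^2$ term, and the anomalous $\pi^0\gamma\gamma$ vertex.

The Weinberg--Tomozawa vertex is the charge density of the pions at the position of the nucleon. Its contribution is therefore the vacuum polarization of scalar QED. The first term in~\eqref{LO} is multiplied by $1+\frac\alpha\pi\eta(t)$, with Schwinger's function $\eta$~\cite{Schwinger}. An additional photon from the nucleon is again excluded by Furry's theorem.

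\subsection{Static nucleon in a photon field}

We work in Euclidean space and Feynman gauge, with the nucleon at $\vec x=0$ and the unit vector $v$ along the time axis. The $g^2$ term is built from
\beq
\label{K}
\mathcal K[A]=\int\diff\tau_1\diff\tau_2\,\theta(T)\,\sigma_i\sigma_j\,
\langle x_2|P_i\frac{1}{P^2+1}P_j|x_1\rangle\exp\Big(ie\int_{\tau_2}^{\tau_1}\!\diff\tau\,A_0\Big),
\eeq
where $P=-i\partial-eA$, $x_a=(\tau_a,\vec0)$, and $T=\tau_2-\tau_1$. For $n\to p\pi^-\to n$ the amplitude is $\mathcal K[-A]$. For $p\to n\pi^+\to p$ the Wilson line covers $\tau<\tau_1$ and $\tau>\tau_2$. It equals the segment in~\eqref{K} times an infinite line, and the latter produces the Coulomb field $eA_0=i\alpha/r$. The corrections to the $g^2$ term thus take the form
\beq
\label{split}
\Delta G^n=-K,\qquad \Delta G^p=K+C,
\eeq
where $K$ is the photon loop in~\eqref{K} and $C$ the first-order effect of the Coulomb field.

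The Fourier transform of $\theta(T)$ is $\pi\delta(\omega)+i/\omega$. By symmetry under $\omega\to-\omega$, the electric part of $K$ involves only the weight $h(\omega)=1/\omega$, a principal value, and the magnetic part only $h(\omega)=2\pi\delta(\omega)$.

Let the external field carry momentum $q$ and polarization $\epsilon$, with $q^2=-t$ and $v\cdot q=\epsilon\cdot q=0$. We define
\begin{align}
&l_2=l_1+q,\quad l_3=l_1+k,\quad l_4=l_3+q,\quad D_a=l_a^2+1,\quad D_5=k^2,\notag\\
&\omega=v\cdot l_1,\quad \omega'=v\cdot l_3,\quad \nu=\omega'-\omega,\notag\\
&e_a=\epsilon\cdot l_a,\quad z_a=\frac{q\cdot l_a}{q^2},\quad N_{ab}=l_a^\mu\Gamma_{\mu\nu}l_b^\nu .
\end{align}
With $\int_l=\int\diff^4l/(2\pi)^4$, the one-loop amplitude is $\int_{l_1}h(\omega)\,2e_1N_{21}/(D_1D_2)$. In the electric case $\epsilon=v$, $\Gamma_{\mu\nu}=\delta_{\mu\nu}-v_\mu v_\nu$, and the prefactor is $g^2/(2\Fpi^2)$. In the magnetic case $\epsilon\cdot v=0$, $\Gamma_{\mu\nu}=(q_\mu\epsilon_\nu-\epsilon_\mu q_\nu)/q^2$, and the prefactor is $g^2\mN/(2\Fpi^2)$. The cuts reproduce~\eqref{LO}.

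\subsection{Two-loop integrands}

The Wilson line and the two Kroll--Ruderman vertices combine into a single photon vertex $-eS^\lambda$, with
\beq
S^\lambda=v^\lambda N_{41}\frac{h(\omega')-h(\omega)}{\nu}+h(\omega)(\Gamma l_1)^\lambda+h(\omega')(l_4\Gamma)^\lambda .
\eeq
It obeys the Ward identity $k\cdot S=h(\omega')N_{43}-h(\omega)N_{21}$. The graphs in which the photon touches the pion line sum to $e^2I$, where $I=I_\text{v}+I_\text{se}+I_\text{s}$ and
\begin{align}
I_\text{v}&=\int_{l_1,k}\frac{h(\omega)N_{21}}{D_1D_2D_5}\bigg[\frac{2e_3(l_1+l_3)\cdot(l_2+l_4)}{D_3D_4}-2(e_1+e_3)\Big(\frac1{D_3}+\frac1{D_4}\Big)\bigg],\notag\\
I_\text{se}&=\int_{l_1}\frac{4e_1h(\omega)N_{21}}{D_1D_2}\big[2B(l_1^2)+4b(l_1^2)\big],\notag\\
I_\text{s}&=-\int_{l_1,k}\frac{S^\lambda}{D_1D_4D_5}\bigg[\frac{2e_3(l_1+l_3)^\lambda}{D_3}+\frac{2e_1(l_2+l_4)^\lambda}{D_2}-2\epsilon^\lambda\bigg].
\end{align}
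The pion mass is renormalized on shell, $B(l_1^2)=\int_k1/(D_3D_5)$, and
\beq
\label{b}
b(l^2)=\frac{B(-1)-B(l^2)}{l^2+1}=\frac1{16\pi^2}\int_0^1\frac{\diff u}{1+ul^2}=\int_1^\infty\frac{\diff m}{8\pi^2m\,(l^2+m^2)}.
\eeq

We write $\langle f|ab\ldots\rangle=\int_{l_1,k}f/(D_aD_b\cdots)$ and drop terms without a cut. The reduction uses
\beq
(l_1+l_3)\cdot(l_2+l_4)=D_1+D_2+D_3+D_4-D_5+2X
\eeq
and two symmetries: the exchange $(1,3)\leftrightarrow(2,4)$, and $(l_1,l_2)\leftrightarrow-(l_4,l_3)$.

In the electric case we treat the two parts of $\Gamma$ separately. For $\Gamma=\delta$ one has $2N_{21}=D_1+D_2+X$. With $\rho=\omega'/\omega$,
\beq
\omega'S\cdot(l_1+l_3)=\rho\,(D_1-1-l_1\cdot q)+l_3\cdot l_4,\qquad S\cdot v=2-\frac{l_1\cdot l_4}{\omega\omega'}.
\eeq
The principal value in the last term is taken at fixed $\nu$. In terms of
\begin{align}
&W=\langle\rho|12345\rangle,\quad V=\langle\rho|1345\rangle,\quad V'=\langle2\rho\,l_1\cdot q|1345\rangle,\quad Y=\langle1|1235\rangle,\notag\\
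&\Sigma=\langle1|145\rangle,\quad Z=\Big\langle\frac{\vec l_1\cdot\vec l_4}{\omega\omega'}\Big|145\Big\rangle,\quad
W_0=\int_{l_1}\frac{b(l_1^2)}{D_1D_2},\quad V_0=\int_{l_1}\frac{b(l_1^2)}{D_2},
\end{align}
the three contributions are
\begin{align}
I_\text{v}&=2X^2W+\langle\rho(4D_1+4l_1\cdot q-2t+6X)|1345\rangle-2XY-2\Sigma,\notag\\
I_\text{se}&=4XY+4\Sigma+8XW_0+8V_0,\notag\\
I_\text{s}&=-\langle4\rho(D_1-1-l_1\cdot q)|1345\rangle-2XY-2Z.
\end{align}
The integral $Y$, whose cut is ultraviolet divergent, cancels in the sum
\beq
\label{Idelta}
I_\delta=2X^2W+8XW_0+4XV+4V'+8V_0+2\Sigma-2Z.
\eeq
For $\Gamma=vv$ one finds $S=v$, the vertex of the local current. This part is once more the vacuum polarization of scalar QED,
\beq
\label{Iloc}
I_\text{loc}=4X\langle\omega\omega'|12345\rangle+16\int_{l_1}\frac{\omega^2b}{D_1D_2}+2\Sigma .
\eeq

In the magnetic case $N_{21}=e_1$ and $N_{41}=z_4e_1-z_1e_3$. By symmetry we may replace $S$ by $2h(\omega)\tilde S$ with $\tilde S=\Gamma l_1-vN_{41}/\nu$. At $\omega=0$,
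\beq
\tilde S\cdot(l_1+l_3)=-e_1,\qquad \tilde S\cdot(l_2+l_4)=e_1,\qquad \tilde S\cdot\epsilon=-z_1.
\eeq
The integral $\langle e_1^2|1235\rangle$ enters $I_\text{v}$, $I_\text{se}$, $I_\text{s}$ with coefficients $-4$, $8$, $-4$ and cancels. The integral $\langle e_1e_3|1345\rangle$ enters with $4$, $0$, $4$. With a factor $2\pi\delta(\omega)$ understood,
\beq
\label{IM}
I_M=4X\langle e_1e_3|12345\rangle+8\langle e_1e_3|1345\rangle-4\langle z_1|145\rangle+16\int_{l_1}\frac{e_1^2b}{D_1D_2}.
\eeq

\section{Radiative corrections}
\label{sec:rad}

\subsection{Photons on the nucleon line}

A photon with both ends on the Wilson segment multiplies the integrand of~\eqref{K} by
\beq
\label{WW}
\frac{\alpha}{\pi}\bigg[\frac1{4-d}+\log\frac{\mu Te^{\gamma_E}}{2}+1\bigg].
\eeq
The pole is the same for both form factors and renormalizes $g^2$. We subtract it in the $\overline{\text{MS}}$ scheme at $\mu=\mpi$.

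The magnetic one-loop cut at frequency $\omega$ is proportional to $f(\omega)=(p^2-\omega^2)\theta(p-|\omega|)$. The factor~\eqref{WW} adds to $f(0)=p^2$ the amount $\alpha/\pi$ times
\beq
\label{WWM}
f(0)-\int_0^\infty\frac{\diff\omega}{\omega}\big[f(\omega)-f(0)\theta(\tfrac12-\omega)\big]=p^2\Big(\frac32-\log2p\Big).
\eeq

In the electric case, $\int_0^\infty\diff T\sin\omega T\log T=-(\gamma_E+\log|\omega|)/\omega$ shows that $h$ is multiplied by $\frac\alpha\pi(1-\log2|\omega|)$. In addition, a photon may connect the two Kroll--Ruderman vertices. This gives $3\alpha/(\pi T^2)$ in place of $N_{21}$ and is independent of spin. Up to multiples of $\omega^2$, the two graphs add $\frac\alpha\pi[(X-2\omega^2)(1-\log2|\omega|)-6\omega^2\log|\omega|]$ to $X-2\omega^2$. Averaging over $|\omega|<p$ gives $\alpha/\pi$ times
\beq
\label{WWE}
X(2-\log2p)-\frac43p^2\log2p+\text{const}\times p^2 .
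\eeq
The last term is divergent and is absorbed by the electromagnetic $\pi\pi NN$ counterterms~\cite{MM}. It leaves one constant $c_N$ for each nucleon, whose isovector part amounts to a shift of the subthreshold parameter $a_{00}^-$.

\subsection{Pion--nucleon coupling constant}

To identify our $g$ with a measured coupling, we apply the same rules to charged-pion exchange between two static nucleons at momentum transfer $Q$. Each source now has the photon vertex $v^\lambda l_j/\nu+\delta^\lambda_j$.

Relative to the tree amplitude, the two source--pion graphs give $-2e^2B$ and the self-energy gives $e^2(2B+4b)$. In the source--source graph the terms proportional to $\delta_{ij}$ cancel. With $D=1+Q^2$, the rest is
\begin{align}
&-\frac{e^2D}{8\pi^2}\,\mu^{4-d}\int_0^1\frac{\diff x\,(1-x)^2}{[x(1+(1-x)Q^2)]^{3-d/2}}\notag\\
&\qquad=\frac{\alpha}{\pi}\bigg[\frac1{4-d}+\log\mu+\frac{D}{2Q^2}-\frac{1+Q^4}{2Q^4}\log D\bigg].
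\end{align}
The self-energies of the semi-infinite Wilson lines are scaleless and turn the pole into an ultraviolet one, which agrees with~\eqref{WW}. The renormalized correction factor is
\beq
\label{OPE}
1+\frac\alpha\pi\bigg[\log\mu+\frac{1+Q^2}{2Q^2}-\frac{(1-Q^2)^2}{2Q^4}\log(1+Q^2)\bigg].
\eeq
This is the $\pi\gamma$-exchange potential of~\cite{vK}, with their scheme parameter given by $-2\bar\gamma=\log(\mu/\mpi)$. Our coupling is therefore the one extracted from $np$ scattering for $\bar\gamma=0$.

\subsection{$\pi\pi$ and $\pi\pi\gamma$ cuts}

At fixed frequencies $\omega=\sinh a$ and $\omega'=\sinh a'$, the two-loop integrals are three-dimensional. The pion masses are $E=\cosh a$ and $E'=\cosh a'$, and the photon mass is $|\nu|$. Such integrals were studied in~\cite{Rajantie}; we derive the cuts we need directly. Let $\varrho$ denote $32\pi w$ times the imaginary part of a three-dimensional integral. A one-loop bubble then has $\varrho=4\pi$ above threshold, and
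\beq
e^2\,\Im I=\frac\alpha\pi\frac1{32\pi w}\int\diff\omega\,\diff\omega'\,\varrho .
\eeq

For $V$ and $V'$ we use the spectral form of the inner bubble,
\beq
\label{bubble}
\int\frac{\diff^3l_1}{(2\pi)^3}\frac{\{1,\vec l_1\}}{D_1D_5}=\int_{m_0}^\infty\frac{\diff m}{4\pi}\frac{\{1,x\vec l_3\}}{\vec l_3^{\,2}+m^2},\qquad x=\frac{m^2+E^2-\nu^2}{2m^2},
\eeq
with $m_0=E+|\nu|$. After partial fractions in $\vec l_3^{\,2}$, one has $2l_3\cdot q=t$ on the two-body cut and $2l_3\cdot q=t+m^2-E'^2$ on the three-body cut. With $m_*=\max(m_0,w-E')$, and omitting the weight $\rho$,
\begin{align}
\varrho_V&=\theta(w-2E')\int_{m_*}^\infty\frac{\diff m}{m^2-E'^2},\notag\\
\varrho_{V'}&=\theta(w-2E')\bigg[t\int_{m_*}^\infty\frac{x\,\diff m}{m^2-E'^2}-\int_{m_0}^{m_*}x\,\diff m\bigg].
\end{align}

In position space $Z$ is a product of propagators. Omitting the weight $1/(\omega\omega')$, it equals
\beq
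\label{Zr}
\frac{(1+Er)(1+E'r)\,e^{-w_3r}}{64\pi^3r^5},\qquad w_3=E+E'+|\nu| .
\eeq
In general $64\pi^3r$ times the position-space function is $\int\diff w\,\varrho\,e^{-wr}$, so that
\beq
\varrho_Z=\theta(w-w_3)\Big[\tfrac16(w-w_3)^3+\tfrac12(E+E')(w-w_3)^2+EE'(w-w_3)\Big].
\eeq

For the five-propagator integral we take $\nu>0$. The case $\nu<0$ follows by reversing both frequencies. We define
\beq
\ell(a)=\log\bigg|\frac{\sinh(\xi+a)}{\sinh(\xi-a)}\bigg|,\qquad
\ell_2(a)=\log\frac{\sinh\frac12(\xi+a)}{\sinh\frac12(\xi-a)} .
\eeq
The cut through lines 3 and 4 leaves a triangle $\mathcal T$. On the cut of $\mathcal T$ the angular average of $1/D_5$ is $1/(2p\nu)$, so $\Im\mathcal T=1/(16\nu wp)$ for $t>4E^2$. The dispersion integral is
\beq
\mathcal T=\frac1{16\pi\nu}\int_{-\tanh a}^1\diff\beta'\,\frac{1-\beta^2}{\beta'^2-\beta^2},\qquad
\text{Re}\,\mathcal T=-\frac{\ell(a)+2\xi}{16\pi\nu wp}.
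\eeq
It holds as it stands for $a<0$. Analytic continuation in $a$ extends it to $a>0$, where it accounts for the anomalous threshold. The cut through lines 1 and 2 follows from $(a,a')\to(-a',-a)$.

The two three-body cuts are equal. Let $m$ be the invariant mass of lines 4 and 5, and $\delta=m^2-E^2$. In their rest frame $D_3$ is linear in the cosine of the photon angle, and its inverse averages to $-m/\sqrt{\mathcal Q}$, with
\beq
\mathcal Q=E'^2\delta^2-2t\nu\omega'\delta+4tp^2\nu^2 .
\eeq
The two cuts together give $\int\diff\delta/(\delta\sqrt{\mathcal Q})$ between $2\nu e^{a'}$ and $w(w-2E)$. A primitive is
\beq
-\frac{\log\big(U+\sqrt{U^2+p^2-\omega'^2}\big)}{2\nu wp},\qquad U=\frac w2\Big(\frac{4p^2\nu}{\delta}-\omega'\Big).
\eeq
The argument of the logarithm is $e^{2\xi}\sinh(\xi-a')$ at the lower limit and $(p+\omega')e^{-\ell_2(a)}$ at the upper one. Altogether $\varrho_W=\Phi/(4|\nu|wp)$, with
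\begin{align}
\label{Phi}
\Phi&=\theta(\xi-|a|)\big[\ell(a')-2\xi\big]-\theta(\xi-|a'|)\big[\ell(a)+2\xi\big]\notag\\
&\quad+2\theta(w-w_3)\big[2\xi+\ell_2(a)-\ell_2(a')\big].
\end{align}
The function $\Phi$ vanishes at $a=a'$, which is the cancellation of infrared divergences between virtual and real photons.

The same functions determine the first two terms of~\eqref{IM}. By rotational invariance around $q$ we may average over the direction of $v$. Let $\perp$ denote the three components orthogonal to $q$. Both $2\pi\delta(\omega)e_1e_3$ and $\pi\omega'\,\text{sgn}\,\omega$ average to $\pi\,l_{1\perp}\cdot l_{3\perp}/(2|l_{1\perp}|)$, so the first weight may be replaced by the second.

The remaining integrals are one-loop bubbles with masses $1$ and $m$, integrated with the weight in~\eqref{b}. For $B$ that weight carries an extra factor $m^2-1$. The momentum on the cut is
\beq
p_m^2=p^2-\frac{m^2-1}{2}+\frac{(m^2-1)^2}{4t},
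\eeq
and we set $p_m=0$ for $m>w-1$. In the magnetic case $z_1=-(t+1-m^2)/(2t)$ on the cut. In units of $\alpha/(8\pi w)$ the last two terms of~\eqref{IM} give
\begin{align}
\label{RcRd}
&\int_1^{w-1}\!\diff m\,\frac{(m^2-1)(t+1-m^2)}{tm}+4\int_1^\infty\!\diff m\,\frac{p^2-p_m^2}{m(m^2-1)}\notag\\
&\qquad=p^2+\log(w-1)+2p^2\log\frac{(w-1)^2}{w(w-2)} .
\end{align}

\subsection{Coulomb field of the proton}

The Coulomb field replaces $\omega$ by $\omega-i\alpha/r$ in the pion propagator. Its action on the Wilson segment is a mass renormalization and is contained in the physical nucleon masses. Since the Coulomb vertex is odd in $\omega$, the two parts of $\theta(T)$ exchange roles.

The electric form factor now requires $\delta(\omega)$, and only the seagull graph survives. In position space it equals $-(\alpha/r)[\nabla(e^{-r}/4\pi r)]^2$. Its imaginary part is $\frac\alpha\pi C_E/(32\pi w)$, with
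\beq
\label{CE}
C_E=-\frac{2\pi^2}{3}(w-2)(w^2+2w-2).
\eeq

The magnetic form factor requires the weight $2i/\omega$. Multiplied by the vertex $2i\omega\,\alpha/r$, it becomes $-4\alpha/r$. The insertions on the two pion lines are equal and sum to
\beq
\label{Coul}
-16e^2\int\frac{\diff\omega}{2\pi}\int\frac{\diff^3l_1\,\diff^3l_3}{(2\pi)^6}\frac{N_{41}e_3}{D_1D_3D_4\,\vec k^2},\qquad \omega'=\omega .
\eeq
Eq.~\eqref{bubble} at $\nu=0$ replaces $N_{41}$ by $xe_3$. On the cut with masses $m$ and $E$,
\beq
2e_3^2\to p^2-\omega^2-\frac{m^2-E^2}{2}+\frac{(m^2-E^2)^2}{4t}.
\eeq
The $m$ integral is elementary. The imaginary part is $\frac\alpha\pi C_M/(8w)$, with
\beq
\label{CM}
C_M=-8\int_0^p\diff\omega\bigg[\frac{p^2-\omega^2}{2E}\log\frac{w}{w-2E}+\frac w{12}-\frac E4+\frac{E^3}{3t}\bigg].
\eeq

\subsection{$\pi^0\gamma$ cut}

The anomaly equation for the neutral isovector axial current contains the term $\frac\alpha\pi\vec E\cdot\vec B$~\cite{WZW}. In the same convention the proton contributes $\frac g2\vec\sigma\,\delta^3(\vec x)$ to the current. The static $\pi^0$ field therefore has the source
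\beq
J=-\frac{g}{2\Fpi}\vec\sigma\cdot\nabla\delta^3(\vec x)+\frac{\alpha}{\pi\Fpi}\vec E\cdot\vec B ,
\eeq
and the energy is $-\frac12J(-\nabla^2+\mpii^2)^{-1}J$. We take $\vec E$ to be the Coulomb field and $\vec B$ the external field. The cross term then has the form $-e\,G_M^{\pi\gamma}\,\vec\sigma\cdot\vec B/(2\mN)$, with
\begin{align}
\label{pigamma}
G_M^{\pi\gamma}&=\frac{\alpha g\mN}{\pi\Fpi^2}\int\frac{\diff^3l}{(2\pi)^3}\frac{(\vec\epsilon\cdot\vec l\,)^2}{(\vec l^{\,2}+\mpii^2)(\vec q-\vec l\,)^2},\notag\\
\Im G_M^{\pi\gamma}&=\frac{\alpha g\mN}{64\pi\Fpi^2}\frac{(t-\mpii^2)^2}{t^{3/2}}\,\theta(t-\mpii^2).
\end{align}
This term is of the same chiral order as the photon loops above. The corresponding terms in $G_M^n$ and $G_E^{p,n}$ need the magnetic field of the nucleon and are of higher order.

\section{Results for the spectral functions}
\label{sec:spectral}

With $\sigma_p=1$ and $\sigma_n=-1$, the photon-loop corrections are
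\begin{align}
\label{final}
\Delta\Im G_E^N&=\frac\alpha\pi\frac{\sigma_N}{64\pi\Fpi^2w}\bigg\{g^2\big(R_E+\delta_{Np}C_E\big)+\frac{8p^3}{3}\big[(1-g^2)\eta+c_N\big]\bigg\},\notag\\
\Delta\Im G_M^N&=\frac\alpha\pi\frac{\sigma_Ng^2\mN}{16\Fpi^2w}\big(R_M+\delta_{Np}C_M\big)+\delta_{Np}\,\Im G_M^{\pi\gamma},
\end{align}
where all terms but the last start at $t=4$, and
\begin{align}
R_E&=\int\diff\omega\,\diff\omega'\bigg[\frac{\omega'}{\omega}\big(2X^2\varrho_W+4X\varrho_V+4\varrho_{V'}\big)-\frac{2\varrho_Z}{\omega\omega'}\bigg]\notag\\
&\quad+\int_1^\infty\frac{\diff m}{m}\bigg[16X\frac{p-p_m}{m^2-1}+4(m^2+3)p_m\bigg]\notag\\
&\quad+4p\Big[X(2-\log2p)-\frac43p^2\log2p\Big],\notag\\
R_M&=\int\diff\omega\,\diff\omega'\,\omega'\,\text{sgn}\,\omega\,\big(X\varrho_W+2\varrho_V\big)+\log(w-1)\notag\\
&\quad+p^2\bigg[\frac52-\log2p+2\log\frac{(w-1)^2}{w(w-2)}\bigg].
\end{align}
The magnetic result has no free parameter. Eq.~\eqref{final} can be added to a dispersive representation whose input is free of photon loops, such as that of~\cite{HKRHM}.

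Near threshold $\varrho_W$ dominates. We rescale the frequencies by $p$, so that $\ell\to\log|(1+x)/(1-x)|$ and the three-body region shrinks to a line. Using the principal-value integral $\int\diff x'\,\ell(x')/(x'-x)=\pi^2$ for $|x|<1$, the relative correction becomes
\beq
\frac{\alpha}{4\pi\beta}\bigg[\pi^2+\frac{\int_{-\infty}^\infty\diff x\,h\,\ell\,(x\ell-2)}{\int_{-1}^1\diff x\,xh}\bigg].
\eeq
The electric, magnetic, and local cases correspond to $h=1/x$, $\text{sgn}\,x$, and $x$. Since $\ell(x\ell-2)$ is the derivative of $(x^2-1)\ell^2/2$, the numerator is easily found to be $0$, $4$, and $2\pi^2/3$. The local case reproduces the Sommerfeld term $\pi\alpha/(2\beta)$. For the nucleon we obtain instead
\beq
\label{thr}
\frac{\Delta\Im G_E^v}{\Im G_E^v}\to\frac{\pi\alpha}{4\beta},\qquad
\frac{\Delta\Im G_M^v}{\Im G_M^v}\bigg|_{\pi\pi}\to\frac{\pi\alpha}{4\beta}\Big(1+\frac4{\pi^2}\Big).
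\eeq
Multiplying the continuum by the final-state-radiation factor of $e^+e^-\to\pi^+\pi^-$ would thus overestimate the leading electric term by a factor of two. The reason is that the nucleon pole is a long-range source of pions.

As for~\eqref{LO}, the static approximation fails for $p\lesssim\mpi^2/(2\mN)\simeq10\,\text{MeV}$ because of the nearby anomalous threshold~\cite{BKM}. It also does not describe the $\rho$ region.

\section{Sum rules}
\label{sec:sum}

\subsection{Moments of the spectral functions}

Whenever it converges, the moment $\frac1\pi\int\diff t\,\Im G/t^{n+1}$ is the coefficient of $t^n$ in $G$. These coefficients are most easily obtained from Feynman parameters. For a component of $l_3$ orthogonal to $q$,
\beq
\int_k\frac{e_3}{D_3D_4D_5}=e_1\,\mathcal C,\qquad
\mathcal C=\frac1{16\pi^2}\int_0^1\!\frac{u\,\diff u\,\diff y}{1-y(1-y)t+u\,(l_1+yq)^2}.
\eeq
The remaining weights $1$, $4\pi\delta(\omega)e_1^2$, and $2\omega^2$ turn the outer loop into a scalar integral in $D=4$, $5$, and $6$ dimensions. In the last two cases there is an extra factor $4\pi$.

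We combine $D_1$ and $D_2$ with a parameter $y'$, and the result with $\mathcal C$ with a parameter $\phi$. Substituting $u=\lambda\phi/[(1-\lambda)(1-\phi)]$ gives
\begin{align}
\label{param}
\int\frac{\diff^Dl_1}{(2\pi)^D}\frac{\mathcal C}{D_1D_2}&=\frac{\Gamma(3-\frac D2)}{(4\pi)^{2+D/2}}\int\diff\mu_D\,\lambda\,(1-tA)^{D/2-3},\notag\\
\int\frac{\diff^Dl_1}{(2\pi)^D}\frac{\mathcal C}{D_1}&=\frac{\Gamma(2-\frac D2)}{(4\pi)^{2+D/2}}\int\diff\mu_D\,(1-tA)^{D/2-2}\Big|_{y'=0},
\end{align}
where $\lambda,\phi>0$, $\lambda+\phi<1$, $0<y,y'<1$, and
\begin{align}
\diff\mu_D&=\frac{\phi\,\lambda^{2-D/2}(1-\phi)^{D/2-3}}{(1-\lambda)^2}\,\diff\lambda\,\diff\phi\,\diff y\,\diff y',\notag\\
A&=\lambda y'(1-y')+(1-\lambda)y(1-y)+\lambda\phi(y-y')^2 .
\end{align}
These two lines are $W$ and $V$. For $V'$ one inserts $2\phi yt$ in the second line. For $W_0$ and $V_0$ one divides the measure by $u$ and sets $y=0$, with $y'=1$ in $V_0$.

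After expansion in $t$ the $y$ integrals are polynomial. For $D=4$ the $\phi$ integral with an extra factor $\phi^j$ gives $\sum_{k\geq j+2}(1-\lambda)^k/k$. For $D=5$ the substitution $\lambda=\sigma^2$ leaves rational functions of $\sigma$. The results are listed in Table~\ref{tab:coeff}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llccc}
\toprule
 & & $t^0$ & $t^1$ & $t^2$\\\midrule
$D=4$ & $W$ & $2-\zeta$ & $\frac89-\frac\zeta2$ & $\frac{1517}{2700}-\frac\zeta3$\\
 & $W_0$ & $1$ & $\frac19$ & $\frac7{400}$\\
 & $V$ & & $\frac5{12}-\frac\zeta6$ & $\frac{187}{720}-\frac{3\zeta}{20}$\\
 & $V'$ & & & $\frac{23}{36}-\frac\zeta3$\\
 & $V_0$ & & & $\frac1{72}$\\
 & $\Sigma$ & & & $\frac1{36}$\\
 & $Z$ & & & $\frac{14}9-\frac{41\zeta}{40}$\\\midrule
$D=5$ & $W$ & $\frac43(1-L)$ & $\frac3{10}-\frac{17L}{45}$ & \\
 & $W_0$ & & $\frac L5-\frac{13}{180}$ & \\
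 & $V$ & & $\frac{8+4L}{45}$ & \\\midrule
$D=6$ & $W$ & & $\frac5{54}$ & $\frac{19}{2025}$\\
 & $W_0$ & & & $\frac9{800}$\\
\bottomrule
\end{tabular}
\caption{Taylor coefficients, with $\zeta=\pi^2/6$ and $L=\log2$. The unit is $(16\pi^2)^{-2}$ for $D=4,6$ and $1/(128\pi^3)$ for $D=5$. Entries left blank are not needed.}
\label{tab:coeff}
\end{table}

The entry for $\Sigma$ follows from writing it as a bubble of the photon with a pion pair of mass $m$, which gives $\frac16\int_4^\infty\diff m^2\sqrt{1-4/m^2}/m^4$. The entry for $Z$ is the $r^4$ moment of~\eqref{Zr} divided by $120$. In the units of the table it equals $J_Z/30$, with
\beq
J_Z=\int\frac{\diff\omega\,\diff\omega'}{\omega\omega'}\bigg[\frac1{w_3^2}+\frac{2(E+E')}{w_3^3}+\frac{6EE'}{w_3^4}\bigg].
\eeq
At fixed $y=e^{-|a'-a|}$ the integrand is rational in $\tanh\frac12(a+a')$. With $\chi=(1-y)^2/(1+y)^2$, the principal-value integral over this variable leaves
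\begin{align}
J_Z&=\int_0^1\diff y\bigg[\frac{8y(1+y^2)(1+4y+2y^2+2y^3)}{(1-y)(1+y)^5}\log y\notag\\
&\qquad\qquad-(2+4y)\chi-\frac{1+8y+y^2}{4}\chi^2\bigg]=\frac{140}{3}-\frac{123}{4}\zeta .
\end{align}

\subsection{Magnetic radii}

In the $D=5$ notation, $I_M=2XW+4V+8W_0-4\langle z_1|145\rangle$. We measure the slope in units of $\alpha/(32\pi^2)$, so that a term $R$ in $R_M$ contributes $8\int\diff w\,R/w^4$.

The first integral in~\eqref{RcRd} gives $\frac{52}{15}-\frac{64}{15}L$. Together with Table~\ref{tab:coeff}, the slope of $I_M$ is $\frac{76}{15}-\frac{52}{15}L$. Eq.~\eqref{WWM} adds $\frac23(1-2L)$. For~\eqref{CM} we substitute $w=2E/s$ and integrate over $s$ first, which gives $-\frac{76}{45}\int_0^\infty\diff\omega/E^2=-\frac{38\pi}{45}$. The leading-order term $p^2$ gives $\frac23$.

As in~\cite{HKRHM}, we write $\langle r_M^2\rangle=6G_M'(0)$ without dividing by the magnetic moment. The leading-order value is $r_0^2=g^2\mN/(16\pi\Fpi^2\mpi)$. Including~\eqref{pigamma}, we find
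\beq
\label{rM}
\Delta\langle r_M^2\rangle^N=\sigma_N\,r_0^2\,\frac\alpha\pi\bigg[\frac{43}5-\frac{36}5\log2+\delta_{Np}\bigg(\frac{8\mpi}{5g\mpii}-\frac{19\pi}{15}\bigg)\bigg].
\eeq
Since it scales as $1/\mpi$, this correction cannot be modified by a radius counterterm.

\subsection{Electric moments}

By Table~\ref{tab:coeff}, the coefficient of $t^2$ is $\frac{161}{135}+\frac{7}{12}\zeta$ in $I_\delta$ and $\frac{95}{324}$ in $I_\text{loc}=2XW+8W_0+2\Sigma$. The second number means that the average of $\eta$ in this moment is $475/108=4.398$. Schwinger's interpolation $\eta\simeq\frac{\pi^2}{2\beta}-\frac{1+\beta}2(\frac{\pi^2}2-3)$~\cite{Schwinger} gives $\frac{\pi^2}6+\frac{11}4=4.395$ for the same average.

In units of $\alpha/(16\pi^3)$, the two coefficients are divided by four. In the same units~\eqref{CE} contributes $-3\pi^2/80$, and~\eqref{WWE} contributes $13/180$, where we used $\int_0^1\diff\beta\,\{\beta^2,\beta^4\}\log2p=\{\frac13,\frac4{15}\}$. For $\langle r_E^4\rangle=60\,G_E''(0)$ this yields
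\beq
\label{rE4}
\Delta\langle r_E^4\rangle^N=\frac\alpha\pi\frac{\sigma_N}{(4\pi\Fpi\mpi)^2}\bigg[g^2\bigg(\frac{1925}{108}+\frac{35\pi^2}{24}-\delta_{Np}\frac{9\pi^2}{4}\bigg)+\frac{475}{108}+c_N\bigg].
\eeq
The leading-order value is $(7g^2+1)/(4\pi\Fpi\mpi)^2$.

The sum rule for the electric radius diverges in the chiral expansion, and we extract only its logarithms. For $t\to\infty$ the $D=4$ integrals $W$, $W_0$, and $V_0$ are subleading in $\Im I_\delta$. The imaginary parts of $V$, $V'$, and $\Sigma$ approach $1$, $t/2$, and $t/2$ in units of $\pi/(16\pi^2)^2$.

For $Z$ we may set $E=|\omega|$ and $E'=|\omega'|$, and it suffices to consider $\nu>0$. The part $(w-w_3)^2(2w+w_3)/12$ of $\varrho_Z$ integrates to $-\zeta w^3/3$. The remainder gives $w^3/4$ for frequencies of equal sign and $-w^3/24$ for frequencies of opposite sign. Hence $e^2\Im I_\delta\to\frac\alpha\pi\frac{t}{16\pi}\big(\frac43+\frac{\pi^2}9\big)$. The same limit of~\eqref{Iloc} reproduces the known value $\eta\to3$.

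Adding~\eqref{WWE} and half of~\eqref{CE}, and cutting off the sum rule at $t=\Lambda^2$, we obtain
\beq
\label{rE2}
\Delta\langle r_E^2\rangle^v=\frac{\alpha/\pi}{(4\pi\Fpi)^2}\bigg\{\Big[\Big(17-\frac{\pi^2}3\Big)g^2+3+c_v\Big]\log\frac\Lambda\mpi-4g^2\log^2\frac\Lambda\mpi+\Order(1)\bigg\},
\eeq
with $c_v=(c_p+c_n)/2$.

\subsection{Size of the corrections}

We use $g_c^2/(4\pi)=13.7$ as in~\cite{HKRHM} and $\Fpi=92.3\,\text{MeV}$, so that $g=1.29$. The leading-order values are then $r_0^2=1.02\fm^2$ and $\langle r_E^4\rangle^v=0.73\fm^4$. Table~\ref{tab:shifts} evaluates~\eqref{rM} and~\eqref{rE4}.

\begin{table}[t]
\centering
\begin{tabular}{lrrrr}
\toprule
 & $p$ & $n$ & $v$ & $s$\\\midrule
$\Delta\langle r_M^2\rangle$ & $0.21$ & $-0.84$ & $0.53$ & $-0.31$\\
$\Delta\langle r_E^4\rangle$ & $0.39$ & $-1.07$ & $0.73$ & $-0.34$\\
\bottomrule
\end{tabular}
\caption{Photon-loop corrections in percent of the leading-order isovector value, for $\mu=\mpi$ and $c_N=0$.}
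\label{tab:shifts}
\end{table}

A unit change in $c_N$ moves the electric entries by only $0.02$. If the coupling is defined with $\bar\gamma=\gamma_E$, as preferred in~\cite{vK}, the terms in~\eqref{LO} proportional to $g^2$ receive an additional relative correction of $-2\gamma_E\alpha/\pi=-0.27\%$. The isoscalar entries do not depend on this convention.

For $\Lambda=1\,\text{GeV}$ and $c_v=0$, the logarithms in~\eqref{rE2} amount to $1.7\times10^{-3}\fm^2$. This is an order of magnitude only, because the constant is omitted and the $\rho$ region lies outside the expansion. It is small compared to the uncertainty of $\langle r_E^2\rangle^v=0.405(36)\fm^2$~\cite{HKRHM}. It is comparable to the $1.1\times10^{-3}\fm^2$ with which this quantity follows from the muonic-hydrogen and neutron radii quoted there.

\subsection{Charge symmetry breaking}

The relative effect is much larger where the leading term is itself isospin violating. The extraction of strange form factors involves $G^{u,d}$, the $p-n$ matrix element of the isoscalar current minus the $p+n$ matrix element of the isovector current~\cite{KL}.

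The term $K$ drops out of this combination by~\eqref{split}. The $\pi^0\gamma\gamma$ vertex involves one isoscalar and one isovector photon, so the $\pi^0\gamma$ cut contributes equally to both matrix elements and cancels as well. The Coulomb term remains. With $\Delta m=m_n-m_p$, the slope of $G_M^{u,d}$ through next-to-leading order becomes
\beq
\label{CSB}
\rho_M^{u,d}=\frac{2g^2\mN\Delta m}{3(4\pi\Fpi\mpi)^2}\bigg[1-\frac{7\pi\mpi}{4\mN}+\frac{19\pi\alpha\mpi}{60\,\Delta m}\bigg].
\eeq
The first two terms are those of~\cite{KL}. The third is of the same chiral order as the second, since $\Delta m$ counts as $e^2$.

Ref.~\cite{KL} omitted this term on the grounds that graphs with one pion loop and one photon loop reduce to the anticommutator of the two spin operators. That is not the case for~\eqref{Coul}. The factor $\omega$ at the Coulomb vertex cancels the static propagator $1/\omega$, and the commutator survives.

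This can be checked against the leading term of~\cite{KL} itself. We replace $\alpha/r$ by the constant $2\Delta m$, the difference between the excitation energies of the intermediate states for proton and neutron. The two insertions then act as $-\partial/\partial E^2$ on the one-loop slope, which is proportional to $1/E$. The relative change is
\beq
-8\Delta m\int\frac{\diff\omega}{2\pi}\frac1{2E^3}=-\frac{4\Delta m}{\pi\mpi}.
\eeq
This is exactly the first term of~\eqref{CSB}. The same graphs with the Coulomb potential give $-19\alpha/15$.

Numerically, the bracket in~\eqref{CSB} changes from $1-0.82=0.18$ to $1-0.82+0.78=0.97$. The photon loop thus almost cancels the large recoil correction. The size of both terms suggests that higher orders, as well as the $\rho$--$\omega$ contribution discussed in~\cite{KL}, remain important.

\section{Conclusions}
\label{sec:concl}

We have added photon loops to the $\pi\pi$ continuum of the nucleon form factors at leading chiral order. The spectral functions~\eqref{final} are infrared finite and include real radiation. They contain an isoscalar $\pi\pi$ continuum and, for the magnetic form factor of the proton, a cut starting at $t=\mpii^2$. The same Feynman rules reproduce the $\pi\gamma$-exchange potential, the limits of Schwinger's function, and the leading effect of the nucleon mass difference.

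The sum rules for the magnetic radii and the fourth electric moments receive the corrections~\eqref{rM} and~\eqref{rE4}, which reach about one percent. For the charge-symmetry-breaking magnetic radius, the Coulomb term completes the next-to-leading order and changes the result by about a factor of five.

Our calculation does not include recoil and rescattering corrections to the photon loops, which are known to be sizable in the isospin limit~\cite{BKM,Kaiser03}. For the electric radius it fixes only the logarithms. Going further would require a dispersive treatment of $\pi\pi\gamma\to\bar NN$, for which~\eqref{final} provides the low-energy limit.

\end{document}
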